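\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem*{urem}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title{A Short Proof of the Gilboa--Pinchasi Theorem\\ on Unions of Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gilboa and Pinchasi proved that $n$ arithmetic progressions of length $n$, no two with the same difference, cover at least $c(\varepsilon)n^{2-\varepsilon}$ points, and they gave corresponding bounds for every other length. We give a short, self-contained proof of their theorem in all of its ranges. It uses one count of walks, the elementary bound on the number of divisors, and the Cauchy--Schwarz inequality.
\end{abstract}

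\section{Introduction}

Given integers $n\geq1$ and $\ell\geq2$, consider $n$ arithmetic progressions of $\ell$ real numbers each, whose differences are positive and distinct. Write $u_\ell(n)$ for the least number of points that such a family can cover.

Disjoint progressions cover $n\ell$ points. The rows of the $n\times n$ multiplication table, on the other hand, cover only $o(n^2)$ points, as Erd\H os showed (\cite{Erdos}; the order of magnitude was found by Ford in \cite{Ford}). Gilboa and Pinchasi proved (in \cite{GP}) that for long progressions one can never save a fixed power of $n$. Their full result, which we reprove here, is the following.

\begin{theorem}[Gilboa and Pinchasi]\label{thm:main}
Let $\varepsilon>0$. There exists $c_1(\varepsilon)>0$ such that all integers $n\geq1$ and $\ell\geq2$ satisfy
$$
u_{\ell}(n)\geq c_1(\varepsilon)\cdot
\begin{cases}
n^{\frac12-\varepsilon}\,\ell&\text{if }\;\ell\leq n^{\frac12-\varepsilon},\\
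\ell^2&\text{if }\;n^{\frac12-\varepsilon}\leq\ell\leq n^{1-\varepsilon},\\
n^{1-\varepsilon}\,\ell&\text{if }\;n^{1-\varepsilon}\leq\ell.
\end{cases}
$$
\end{theorem}

The proof in \cite{GP} starts from the fact that two progressions can have a large intersection only if the quotient of their differences has a small numerator and denominator. For each $d$, it studies the graph that joins two differences when this numerator and denominator are at most $d$. The simple cycles of length $2k$ are counted from above by the divisor bound, and from below by the Bondy--Simonovits Theorem (\cite{BS}) together with random sampling. The resulting estimates are summed over $d$ and used in a second moment argument. The first range of the theorem requires a further extremal problem, on integer quotients, and a separate argument.

We take from \cite{GP} the observation on intersections, the second moment argument, and the idea of applying the divisor bound to a product of many quotients. The rest is removed by three changes.
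\begin{enumerate}
\item We count walks with a free endpoint in place of simple cycles. A lower bound for their number is immediate, so the Bondy--Simonovits Theorem and the sampling are not needed.
\item We count all representations of a quotient as $p/q$ with $p,q\leq n$, reduced or not. This one quantity controls the intersections for every $\ell$, so there is no summation over $d$.
\item We get the first range by applying the same second moment inequality to pairs of points, so there is no second extremal problem.
\end{enumerate}
Counting walks after deleting vertices of small degree is the familiar argument behind Moore-type bounds in graph theory (see \cite{AHL}). Counting pairs of points is likewise a standard device in Kakeya-type problems.

There is another route to our key estimate, Proposition \ref{prop:r}. It can be deduced from bounds on the sum $\sum_{i,j}\gcd(a_i,a_j)/\sqrt{a_ia_j}$ over $n$ distinct positive integers. Dyer and Harman (\cite{DH}) showed that this sum is at most $n^{1+o(1)}$, and sharper bounds were obtained in \cite{ABS} and \cite{BoSe}. The shortest treatment that we know is due to Lewko and Radziwi\l\l\ (\cite{LR}), who use high moments of a random Euler product. Our count of walks may be viewed as an elementary counterpart of their moment argument. These works give better factors than $n^\varepsilon$, but we use none of their results.

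For short progressions Theorem \ref{thm:main} is not optimal. When $\ell$ is a large constant the problem is a form of the arithmetic Kakeya problem (see Green and Ruzsa \cite{GR}). Chen and Korsky (\cite{CK}) recently obtained a stronger estimate in a range of short lengths, for integer progressions confined to an interval. It involves a divisor parameter that depends on the interval, and it does not yield Theorem \ref{thm:main}.

Section \ref{sec:r} contains the count of walks. In Section \ref{sec:prog} we deduce Theorem \ref{thm:main}, and in Section \ref{sec:app} we recover the number theoretic application given in \cite{GP}. Throughout, $[n]=\{1,\ldots,n\}$, and $\tau(m)$ is the number of positive divisors of $m$.

\section{Rational quotients counted with multiplicity}\label{sec:r}

\begin{defin}
Given a positive integer $n$ and positive real numbers $a,b$, put
$$
r_n(a,b)=\left\lvert\left\{(p,q)\in[n]^2\mid p\,a=q\,b\right\}\right\rvert.
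$$
\end{defin}

Note that $r_n(a,b)=r_n(b,a)$.

\begin{propos}\label{prop:r}
Let $\varepsilon>0$. There exists $c_2(\varepsilon)>0$ such that, for every $n$, every set $B$ of $n$ positive real numbers satisfies
$$
\sum_{a,b\in B}r_n(a,b)\leq c_2(\varepsilon)\,n^{2+\varepsilon}.
$$
\end{propos}

The main step is to find a single element that contributes little to this sum.

\begin{lem}\label{lem:walk}
Let $n$ and $k$ be positive integers, and let $T=\max_{m\leq n^k}\tau(m)$. Every nonempty set $A$ of at most $n$ positive real numbers has an element $a$ with
$$
\sum_{b\in A}r_n(a,b)\leq n^{1+\frac1k}\,T.
$$
\end{lem}

\begin{proof}
Let $D=\min_{a\in A}\sum_{b\in A}r_n(a,b)$. Thus, for every $a\in A$, at least $D$ pairs $(p,q)\in[n]^2$ satisfy $ap/q\in A$. Fix $a_0\in A$ and consider the set of walks
$$
W=\left\{(p_1,q_1,\ldots,p_k,q_k)\in[n]^{2k}\;\Big|\; a_i:=a_0\frac{p_1\cdots p_i}{q_1\cdots q_i}\in A\text{ for all }i\in[k]\right\}.
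$$
Choosing the pairs $(p_i,q_i)$ one after another shows that $|W|\geq D^k$.

On the other hand, there are at most $n^{k+1}$ choices for the endpoint $a_k$ and the numerators $p_1,\ldots,p_k$. These determine the product $q_1\cdots q_k$, which is an integer not exceeding $n^k$. Each $q_i$ divides this integer, and so has at most $T$ possible values. Hence $D^k\leq|W|\leq n^{k+1}T^k$.
\end{proof}

To estimate $T$ we use the classical divisor bound, whose usual proof we include.

\begin{lem}\label{lem:div}
All positive integers $s$ and $m$ satisfy $\tau(m)\leq s^{2^s}m^{1/s}$.
\end{lem}

\begin{proof}
A prime power $p^e$ in the factorization of $m$ contributes the factor $e+1$ to $\tau(m)$. If $p\geq2^s$, then $e+1\leq2^e\leq p^{e/s}$. There are fewer than $2^s$ other primes, and for each of them $e+1\leq s(\lfloor e/s\rfloor+1)\leq s\,2^{\lfloor e/s\rfloor}\leq s\,p^{e/s}$.
\end{proof}

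\begin{proof}[Proof of Proposition \ref{prop:r}]
Take $k=\lceil2/\varepsilon\rceil$, $s=k^2$ and $C=s^{2^s}$. Lemma \ref{lem:div} gives $T\leq Cn^{1/k}$, so the bound in Lemma \ref{lem:walk} is at most $Cn^{1+\varepsilon}$. Starting from $A=B$, repeatedly delete from $A$ an element supplied by Lemma \ref{lem:walk}. By symmetry, each deletion lowers $\sum_{a,b\in A}r_n(a,b)$ by at most $2Cn^{1+\varepsilon}$. After $n$ deletions the sum is zero, so we may take $c_2(\varepsilon)=2C$.
\end{proof}

\section{Unions of progressions}\label{sec:prog}

The following variant of \cite[Lemma 4.2]{GP} connects $r_n$ with intersections of progressions. It assumes no relation between $n$ and $\ell$, and the two progressions may coincide.

\begin{lem}\label{lem:int}
Let $P$ and $P'$ be arithmetic progressions of length $\ell\geq2$, with positive differences $a$ and $b$. For every positive integer $n$,
$$
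|P\cap P'|-1\leq(\ell-1)\,\frac{r_n(a,b)+1}{n}.
$$
\end{lem}

\begin{proof}
We may assume that $t:=|P\cap P'|\geq2$. The least distance between two common points equals $pa=qb$ for some positive integers $p$ and $q$. Put $h=\max\{p,q\}$. The common points span at least $t-1$ times this distance in both progressions, so $(t-1)h\leq\ell-1$. The first $\lfloor n/h\rfloor$ multiples of $(p,q)$ are counted by $r_n(a,b)$, so $r_n(a,b)+1>n/h\geq n(t-1)/(\ell-1)$.
\end{proof}

We also need the standard second moment inequality for finite sets $S_1,\ldots,S_n$:
\begin{equation}\label{eq:cs}
\Bigl(\sum_{i=1}^n|S_i|\Bigr)^2\leq\Bigl\lvert\bigcup_{i=1}^nS_i\Bigr\rvert\cdot\sum_{i,j=1}^n|S_i\cap S_j|.
\end{equation}
Indeed, if $\alpha(x)$ is the number of sets containing $x$, then the two sums are $\sum_x\alpha(x)$ and $\sum_x\alpha(x)^2$, and \eqref{eq:cs} is the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Theorem \ref{thm:main}]
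Let $U$ be the union of progressions $P_1,\ldots,P_n$ of length $\ell$, with distinct positive differences $b_1,\ldots,b_n$. Put $t_{ij}=|P_i\cap P_j|$, $w_{ij}=(r_n(b_i,b_j)+1)/n$ and $c=c_2(\varepsilon)+1$. By Lemma \ref{lem:int} and Proposition \ref{prop:r},
$$
t_{ij}-1\leq(\ell-1)\,w_{ij}\qquad\text{and}\qquad\sum_{i,j=1}^nw_{ij}\leq c\,n^{1+\varepsilon}.
$$

First apply \eqref{eq:cs} with $S_i=P_i$. Since $t_{ij}\leq1+\ell\,w_{ij}$, we obtain
\begin{equation}\label{eq:points}
|U|\geq\frac{n^2\ell^2}{n^2+c\,n^{1+\varepsilon}\ell}\geq\frac1{2c}\min\left\{\ell^2,\;n^{1-\varepsilon}\ell\right\}.
\end{equation}

Next let $S_i\subseteq U^2$ be the set of ordered pairs of distinct points of $P_i$. Now $|S_i|=\ell(\ell-1)$ and $|S_i\cap S_j|=t_{ij}(t_{ij}-1)\leq\ell(\ell-1)\,w_{ij}$, so \eqref{eq:cs} gives
\begin{equation}\label{eq:pairs}
|U|^2\geq\frac{n^2\,\ell(\ell-1)}{c\,n^{1+\varepsilon}}\geq\frac1{2c}\,n^{1-\varepsilon}\ell^2.
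\end{equation}

Set $c_1(\varepsilon)=\frac1{2c}<1$. Then \eqref{eq:pairs} implies $|U|\geq c_1(\varepsilon)\,n^{\frac12-\varepsilon}\ell$, which is the first case of the theorem, and \eqref{eq:points} gives the other two.
\end{proof}

\begin{urem}
Allowing negative differences affects only the constant. At least half of the differences have the same sign, and \eqref{eq:points} and \eqref{eq:pairs}, which hold for all $n\geq1$ and $\ell\geq2$, apply to the corresponding progressions.
\end{urem}

\section{A further application}\label{sec:app}

The bound on sums of greatest common divisors in \cite[Theorem 5.1]{GP} also follows at once from Proposition \ref{prop:r}.

\begin{theorem}
If $\varepsilon>0$ and $a_1<\cdots<a_n$ are positive integers, then
$$
\sum_{1\leq i<j\leq n}\frac{\gcd(a_i,a_j)}{a_j}<(c_2(\varepsilon)+1)\,n^{1+\varepsilon}.
$$
\end{theorem}

\begin{proof}
Let $i<j$ and $g=\gcd(a_i,a_j)$. The first $\lfloor ng/a_j\rfloor$ multiples of $(a_j/g,a_i/g)$ are counted by $r_n(a_i,a_j)$, so $g/a_j<(r_n(a_i,a_j)+1)/n$. Sum over $i<j$ and apply Proposition \ref{prop:r}.
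\end{proof}

\end{document}
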